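\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Lip}{\mathrm{Lip}_c}
\newcommand{\diver}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of the stable Bernstein theorem in $\RR^4$]{A short proof of the stable Bernstein theorem in $\RR^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of the theorem of Chodosh and Li that complete, orientable, immersed, stable minimal hypersurfaces of $\RR^4$ are hyperplanes. We test the classical $L^4$ inequality of Schoen, Simon and Yau using the functions $\log(1+th)$, where $h$ is harmonic outside a compact set, and we let $t\to+\infty$. No conformal change, comparison geometry, Sobolev inequality or blow-up argument is needed.
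\end{abstract}

\maketitle

\centerline{\bf AMS subject classification: 53C42, 53C21}

\section{Introduction}

A hypersurface $M^n$ of $\RR^{n+1}$ is \emph{minimal} when its area is stationary under compactly supported deformations, or equivalently when its mean curvature vanishes. It is \emph{stable} when, in addition, the second variation of the area is non-negative. Minimal graphs minimize area, so they are stable. Bernstein \cite{bernstein} proved that the only minimal graphs over the whole of $\RR^2$ are planes. The work of Fleming \cite{fleming}, De Giorgi \cite{degiorgi}, Almgren \cite{almgren} and Simons \cite{simons} extended this to graphs over $\RR^n$ with $n\le7$, and Bombieri, De Giorgi and Giusti \cite{BDGG} found counterexamples for $n\ge8$.

The \emph{stable} Bernstein problem asks for the same conclusion for every complete, orientable, immersed, stable minimal hypersurface. For $n=2$ it was solved by do Carmo and Peng \cite{dCP}, Fischer-Colbrie and Schoen \cite{FCS} and Pogorelov \cite{pogorelov}, while for $n\ge7$ the conclusion is false \cite{BDGG,HS}. Schoen, Simon and Yau \cite{SSY} treated $n\le5$ under a Euclidean bound on the volume growth. Without such a bound, the case $n=3$ was settled by Chodosh and Li \cite{CL} in 2021. The case $n=4$ is due to Chodosh, Li, Minter and Stryker \cite{CLMS} and the case $n=5$ to Mazet \cite{mazet}. The case $n=6$ is the subject of a recent preprint of Hong, Li and Wang \cite{HLW}.

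Several proofs are now available for $n=3$. Chodosh and Li apply the Gauss--Bonnet theorem to the level sets of the Green's function in \cite{CL}, and to $\mu$-bubbles in \cite{CL2}. Catino, Mastrolia and Roncoroni \cite{CMR} deform the metric conformally by a positive Jacobi field, show that the new metric is complete, and combine a weighted volume comparison with a weighted Schoen--Simon--Yau inequality. Hong and Wang also use weighted volume growth and a weighted curvature inequality (see the account in \cite[Section 1]{HLW}). Cabr\'e, Catino, Mari, Mastrolia and Roncoroni \cite{CCMMR} reduce to bounded curvature by a blow-up and deduce the decay of the Green's function from the Michael--Simon inequality. They then improve the Cheng--Yau estimate for its gradient and conclude by a weighted Schoen--Simon--Yau inequality. Lynch \cite{lynch} obtains a local curvature estimate by applying the maximum principle in the metric of \cite{CMR}, with the help of a weighted Laplacian comparison, a comparison between the two distances and a point-picking argument.

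Here we give a proof which uses only the formulas of Gauss, Bochner and Simons, a linear Dirichlet problem and integration by parts. Throughout, $M^3\hookrightarrow\RR^4$ is a smooth, connected, orientable, immersed minimal hypersurface without boundary, with induced metric $g$ and second fundamental form $A$. Integrals are taken with respect to the volume of $g$, and $\Lip(M)$ is the space of Lipschitz functions with compact support. Stability means that
\begin{equation}\label{eq-st}
\int_M|A|^2\varphi^2\le\int_M|\nabla\varphi|^2
\end{equation}
for all $\varphi\in C_c^\infty(M)$ and hence, by density, for all $\varphi\in\Lip(M)$. We prove the following statement, which is \cite[Theorem 1]{CL} and \cite[Theorem 1.1]{CMR}.

\begin{theorem}\label{t1}
Let $M^3\hookrightarrow\RR^4$ be a complete, orientable, immersed minimal hypersurface. If $M$ is stable, then it is a hyperplane.
\end{theorem}

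Several of our ingredients come from earlier work. Testing stability with the gradient of a harmonic function goes back to Schoen and Yau \cite{SY} (see also \cite{CSZ,LW}), and the Bochner computation for its logarithm is that of Cheng and Yau \cite{CY}. The idea of inserting a function of the Green's function $G$ in the Schoen--Simon--Yau inequality is due to Chodosh and Li \cite{CL}, and is also used in \cite{CCMMR}. The computation closest to ours is in \cite[Section 3]{HLW}. There, for $n=6$, the integrals of $|\nabla G|^4G^{-\sigma-1}$, which are related to the monotone quantities of Colding \cite{colding}, are estimated using the test function $|\nabla G|G^{(1-\sigma)/2}$, the divergence of $|\nabla G|^2G^{-\sigma}\nabla G$ and further curvature identities. The exponent $\sigma$ is raised step by step, starting from the range given by a blow-up and the Cheng--Yau estimate.

Our Lemma \ref{l-log} is a computation of this kind with $n=3$ and $\sigma=3$. What we add is the observation that in this case it closes by itself, for every positive harmonic function and every cut-off, so that it can be applied to $1+th$ uniformly in $t$. This makes a priori bounds on the curvature, on the volume and on the decay of $h$ unnecessary. The second result of \cite{CMR}, on positively curved ambient spaces, is independent of Theorem \ref{t1} and is not considered here.

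\section{Proof of Theorem \ref{t1}}

We construct a positive function $h$, harmonic outside a compact set, and we show that $w=\log(1+th)$ satisfies
\[
\int_M|A|^4w^4\le1600\int_M|\nabla w|^4\le C
\]
with $C$ independent of $t>0$. Since $w\to+\infty$ everywhere as $t\to+\infty$, this forces $A\equiv0$.

Let $M$ be complete and stable. We fix a point $o\in M$ and write $B_R$ for the open geodesic ball of radius $R$ centered at $o$. We use three classical formulas: the Gauss equation, which for a minimal hypersurface gives
\begin{equation}\label{eq-gauss}
\Ric=-A^2\ge-|A|^2g;
\end{equation}
the Bochner formula for a smooth function $w$,
\begin{equation}\label{eq-boch}
\tfrac12\Delta|\nabla w|^2=|\nabla^2w|^2+\langle\nabla w,\nabla\Delta w\rangle+\Ric(\nabla w,\nabla w);
\end{equation}
and Simons' inequality in dimension three (see \cite{simons,SSY} or \cite[Lemma 2.1]{CM}),
\begin{equation}\label{eq-sim}
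\tfrac12\Delta|A|^2+|A|^4=|\nabla A|^2\ge\tfrac53\big|\nabla|A|\big|^2\qquad\text{a.e. on }M.
\end{equation}

\subsection{A harmonic function}
We begin with a standard exhaustion argument.

\begin{lemma}\label{l-h}
There is a smooth function $h:M\to(0,1]$, harmonic outside a compact subset of $B_1$, such that
\[
\int_M|\nabla h|^2<+\infty\qquad\text{and}\qquad\int_M|A|^2h^2<+\infty.
\]
\end{lemma}

\begin{proof}
The coordinate functions of $\RR^4$ are harmonic on $M$, so $M$ is not compact. Take an increasing exhaustion of $M$ by smooth, connected, relatively compact open sets $\Omega_j\supset B_1$. Fix $\rho\in C_c^\infty(B_1)$ with $\rho\ge0$ and $\rho\not\equiv0$, and solve
\[
-\Delta h_j+\rho h_j=\rho\quad\text{in }\Omega_j,\qquad h_j=0\quad\text{on }\partial\Omega_j.
\]
The constant $1$ solves the same equation, so the maximum principle gives $0<h_j\le h_{j+1}\le1$ in $\Omega_j$. Extended by zero, $h_j$ belongs to $\Lip(M)$. By \eqref{eq-st} and an integration by parts,
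\[
\int_M|A|^2h_j^2\le\int_M|\nabla h_j|^2=\int_M\rho\,h_j(1-h_j)\le\int_M\rho.
\]
By interior elliptic estimates, $h_j$ converges in $C^\infty_{\rm loc}(M)$ to a function $h:M\to(0,1]$ which is harmonic outside the support of $\rho$. Fatou's lemma gives the two bounds.
\end{proof}

The function $h$ may be constant; this does not affect what follows.

\subsection{Integral estimates}
Let $f\ge0$ be a locally Lipschitz function such that $f^2$ is smooth, and set
\[
S(f):=\tfrac12\Delta f^2-|\nabla f|^2+|A|^2f^2,
\]
which is defined almost everywhere. For $\eta\in\Lip(M)$ we have
\[
|\nabla(f\eta)|^2=|\nabla f|^2\eta^2+\tfrac12\langle\nabla f^2,\nabla\eta^2\rangle+f^2|\nabla\eta|^2.
\]
Taking $\varphi=f\eta$ in \eqref{eq-st} and integrating the middle term by parts, we get
\begin{equation}\label{eq-S}
\int_MS(f)\,\eta^2\le\int_Mf^2|\nabla\eta|^2\qquad\forall\,\eta\in\Lip(M).
\end{equation}
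We apply this twice. The first application is the key step of the proof.

\begin{lemma}\label{l-log}
Let $v$ be a positive smooth function on $M$ which is harmonic in an open set $U$, and let $w=\log v$. Then, for every $\eta\in\Lip(M)$ with support in $U$,
\[
\int_M|\nabla w|^4\eta^2\le32\int_M|\nabla w|^2|\nabla\eta|^2.
\]
\end{lemma}

\begin{proof}
Let $f=|\nabla w|$, so that $\Delta w=-f^2$ in $U$. We claim that
\begin{equation}\label{eq-key}
f^4\le8S(f)+2\diver(f^2\nabla w)\qquad\text{a.e. in }U.
\end{equation}
At a zero of $f$ where $f$ is differentiable, both $f$ and $f^2$ have a minimum. Hence $S(f)\ge0$ there, while the other two terms in \eqref{eq-key} vanish.

At a point where $f>0$, choose an orthonormal basis with $e_1=\nabla w/f$ and write $w_{ij}=\nabla^2w(e_i,e_j)$. Then $\nabla f=\sum_iw_{1i}e_i$, so
\[
\langle\nabla w,\nabla\Delta w\rangle=-2f^2w_{11},\qquad\diver(f^2\nabla w)=2f^2w_{11}-f^4.
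\]
Moreover, since $w_{22}+w_{33}=-f^2-w_{11}$,
\begin{equation}\label{eq-kato}
|\nabla^2w|^2-|\nabla f|^2\ge w_{22}^2+w_{33}^2\ge\tfrac12(f^2+w_{11})^2.
\end{equation}
From \eqref{eq-boch} and \eqref{eq-gauss} we obtain
\[
S(f)\ge\tfrac12(f^2+w_{11})^2-2f^2w_{11}=\tfrac12(f^2-w_{11})^2.
\]
Therefore
\begin{align*}
8S(f)+2\diver(f^2\nabla w)&\ge4(f^2-w_{11})^2+4f^2w_{11}-2f^4\\
&=f^4+(f^2-2w_{11})^2,
\end{align*}
which proves \eqref{eq-key}.

Now multiply \eqref{eq-key} by $\eta^2$ and integrate. Using \eqref{eq-S}, an integration by parts and the inequality $4ab\le\frac12a^2+8b^2$, we find
\begin{align*}
\int_Mf^4\eta^2&\le8\int_Mf^2|\nabla\eta|^2+4\int_Mf^3|\eta||\nabla\eta|\\
&\le16\int_Mf^2|\nabla\eta|^2+\frac12\int_Mf^4\eta^2,
\end{align*}
and the lemma follows.
\end{proof}

The second application is the simplest case of the inequality of Schoen, Simon and Yau \cite{SSY}. We include its proof.

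\begin{lemma}\label{l-ssy}
For every $\eta\in\Lip(M)$,
\[
\int_M|A|^4\eta^2\le5\int_M|A|^2|\nabla\eta|^2.
\]
\end{lemma}

\begin{proof}
By \eqref{eq-sim} we have $S(|A|)\ge\frac23\big|\nabla|A|\big|^2$, so \eqref{eq-S} yields
\[
\int_M\big|\nabla|A|\big|^2\eta^2\le\frac32\int_M|A|^2|\nabla\eta|^2.
\]
Then \eqref{eq-st} with $\varphi=|A|\eta$ gives
\[
\int_M|A|^4\eta^2\le2\int_M\big|\nabla|A|\big|^2\eta^2+2\int_M|A|^2|\nabla\eta|^2\le5\int_M|A|^2|\nabla\eta|^2.\qedhere
\]
\end{proof}

\subsection{Final estimate}
Let $h$ be given by Lemma \ref{l-h}, fix $t>0$ and set
\[
w:=\log(1+th).
\]
Since $0<h\le1$, $0<w\le th$ and $\nabla w=t\nabla h/(1+th)$, we have
\begin{equation}\label{eq-w}
w^4\le t^4h^2,\qquad|\nabla w|\le t|\nabla h|,\qquad|\nabla w|\le|\nabla\log h|.
\end{equation}
The first two bounds will remove the cut-offs at infinity for fixed $t$, and the third will give uniformity in $t$.

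Let $r$ be the distance from $o$ and let $\zeta_R:=\min\{1,(2-r/R)_+\}$. Then $\zeta_R=1$ on $B_R$, $\zeta_R=0$ outside $B_{2R}$ and $|\nabla\zeta_R|\le1/R$. Since $M$ is complete, $\zeta_R\in\Lip(M)$.

For $R>2$ we apply Lemma \ref{l-log} with $v=1+th$ and $\eta=\zeta_R-\zeta_1$, which vanishes on $B_1$ and equals $1$ on $B_R\setminus B_2$. By \eqref{eq-w},
\[
\int_{B_R\setminus B_2}|\nabla w|^4\le32\int_{B_2}|\nabla\log h|^2+\frac{32\,t^2}{R^2}\int_M|\nabla h|^2.
\]
The last integral is finite by Lemma \ref{l-h}. Letting $R\to+\infty$ and adding the integral over $B_2$, we obtain
\begin{equation}\label{eq-L}
\int_M|\nabla w|^4\le\Lambda:=\int_{B_2}\left(|\nabla\log h|^4+32|\nabla\log h|^2\right).
\end{equation}
The constant $\Lambda$ is finite, because $h$ is smooth and positive, and it does not depend on $t$.

Next we apply Lemma \ref{l-ssy} with $\eta=w^2\zeta_R$, for which
\[
|\nabla\eta|^2\le8w^2|\nabla w|^2\zeta_R^2+2R^{-2}w^4.
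\]
Using $40ab\le\frac12a^2+800b^2$, together with \eqref{eq-w} and \eqref{eq-L}, we get
\begin{align*}
\int_M|A|^4w^4\zeta_R^2&\le40\int_M|A|^2w^2|\nabla w|^2\zeta_R^2+\frac{10}{R^2}\int_M|A|^2w^4\\
&\le\frac12\int_M|A|^4w^4\zeta_R^2+800\,\Lambda+\frac{10\,t^4}{R^2}\int_M|A|^2h^2.
\end{align*}
Again the last integral is finite by Lemma \ref{l-h}. We absorb the first term on the right and let $R\to+\infty$, which gives
\[
\int_M|A|^4\big[\log(1+th)\big]^4\le1600\,\Lambda\qquad\text{for every }t>0.
\]
Since $h>0$, letting $t\to+\infty$ and using monotone convergence we conclude that $A\equiv0$.

The immersion is therefore a local isometry from $M$ into a hyperplane. As $M$ is complete and connected, it is a covering map, and hence an isometry onto that hyperplane. This proves Theorem \ref{t1}.\qed

\begin{remark}
The dimension enters in an essential way only through the factor $\frac12$ in \eqref{eq-kato}. For $n\ge4$, Lemma \ref{l-log} fails with any constant, even on flat $\RR^n$. Indeed, if $h=|x|^{2-n}$ for $|x|\ge\frac12$, the proof of \eqref{eq-L} would give $\int_{\{|x|>2\}}|x|^{-4}<+\infty$ in the limit $t\to+\infty$.
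\end{remark}

\end{document}
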